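\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Choosability of planar graphs with small degrees\\ or forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\maketitle

\begin{abstract}
Gutner proved that $4$-choosability of planar graphs and $3$-choosability of
triangle-free planar graphs are $\Pi_2^p$-complete. We show that this remains
so for maximum degree $7$ and $5$, respectively, and with only five colors
available. Even the existence of non-choosable graphs with these degrees
appears to be new. For $3$-choosability of planar graphs we obtain
$\Pi_2^p$-completeness with maximum degree $4$ and four colors, and both
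numbers are optimal. Under the Exponential Time Hypothesis, none of these
problems can be solved in time $2^{o(n/\log n)}$. We also extend Gutner's two
theorems to a dichotomy: for $k\ge3$, in any class of planar graphs defined by
finitely many forbidden $2$-connected subgraphs, either all graphs are
$k$-choosable or $k$-choosability is $\Pi_2^p$-complete.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and colorings are proper. Given a
list $L(v)$ of colors for each vertex $v$, an {\em $L$-coloring} takes the color
of each vertex from its list. A graph is {\em $f$-choosable} if it has an
$L$-coloring whenever $|L(v)|=f(v)$ for all $v$, and {\em $k$-choosable} if this
holds for $f\equiv k$. These notions go back to Vizing~\cite{V} and to Erd\H{o}s,
Rubin and Taylor~\cite{ERT}. A graph is {\em $[k,p]$-choosable} if it is
colorable from all lists of size $k$ contained in the {\em palette}
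$\{1,\ldots,p\}$. We allow $p=\infty$, which gives ordinary $k$-choosability.

One can recognize $2$-choosable graphs in polynomial time~\cite{ERT}, and
Thomassen~\cite{T1} showed that all planar graphs are $5$-choosable. Voigt
found planar graphs that are not $4$-choosable~\cite{Vo} and triangle-free planar
graphs that are not $3$-choosable~\cite{Vo2}. The corresponding decision
problems are hard.

\begin{theo}[\cite{G}]\label{gutner}
It is $\Pi_2^p$-complete to decide $4$-choosability of planar graphs, and to
decide $3$-choosability of triangle-free planar graphs.
\end{theo}

For lists of size $3$, Demange and de Werra obtained hardness with small palettes.

\begin{theo}[\cite{DW}]
Deciding $[3,4]$-choosability is $\Pi_2^p$-complete for planar graphs of maximum
degree $6$. Deciding $[3,5]$-choosability is $\Pi_2^p$-complete for triangle-free
planar graphs.
\end{theo}

Hardness for a given maximum degree requires, first of all, a negative instance
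of that degree. The smallest degrees we know of in the literature are due to
Hasanvand.

\begin{theo}[\cite{H}]\label{has}
Some planar graph of maximum degree $8$ is not $4$-choosable, and some
triangle-free planar graph of maximum degree $7$ is not $3$-choosable.
\end{theo}

We lower both bounds.

\begin{theo}\label{ex3}
There is a triangle-free planar graph of maximum degree $5$ that is not
$[3,5]$-choosable.
\end{theo}

\begin{theo}\label{ex4}
There is a planar graph of maximum degree $7$ that is not $[4,5]$-choosable.
\end{theo}

For fixed $k$, $p$ and a class $\C$ of graphs, we study the following problem,
which belongs to $\Pi_2^p$.

\medskip\noindent
{\bf $[k,p]$-CHOOSABILITY IN $\C$}\\
INSTANCE: A graph $G\in\C$.\\
QUESTION: Is $G$ $[k,p]$-choosable?

\medskip\noindent
Our main result is the following strengthening of Theorem~\ref{gutner}.

\begin{theo}\label{main}
{\bf $[k,p]$-CHOOSABILITY IN $\C$} is $\Pi_2^p$-complete in each of these cases.
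\begin{enumerate}
\item[(a)] $k=3$, $4\le p\le\infty$, and $\C$ is the class of planar graphs of
maximum degree at most $4$.
\item[(b)] $k=3$, $5\le p\le\infty$, and $\C$ is the class of triangle-free planar
graphs of maximum degree at most $5$.
\item[(c)] $k=4$, $5\le p\le\infty$, and $\C$ is the class of planar graphs of
maximum degree at most $7$.
\end{enumerate}
\end{theo}

Part (a) is optimal in both parameters, unless the polynomial hierarchy
collapses. Indeed, a graph of maximum degree $3$ is $3$-choosable unless it
contains $K_4$~\cite{ERT,V}, and $[3,3]$-choosability is just $3$-colorability.
The palette in (c) is optimal by the Four Color Theorem. We do not know whether
the other bounds are optimal. The cases left open are degree $4$ and palette $4$
in (b), and degrees $5$ and $6$ in (c). It is conjectured in~\cite{H} that planar
graphs of maximum degree $5$ are $4$-choosable.

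Marx and Mitsou~\cite{MM} showed that, under the Exponential Time Hypothesis
(ETH), the $2^{2^{O(w)}}n^{O(1)}$ algorithm for $3$-choosability of $n$-vertex
graphs of treewidth $w$ has the best possible form. Our reduction shows that
planarity does not help.

\begin{theo}\label{eth}
Unless ETH fails, no problem in Theorem~\ref{main} can be solved in time
$2^{o(n/\log n)}$ or in time $2^{2^{o(w)}}n^{O(1)}$, where $n$ is the order and
$w$ the pathwidth of the input graph.
\end{theo}

The first bound is tight up to the logarithm. Only the pattern of equal colors
in the lists of adjacent vertices matters, and a planar graph has $2^{O(n)}$ such
patterns, so time $2^{O(n)}$ suffices.

Theorem~\ref{gutner} concerns two particular classes, obtained by forbidding
nothing and by forbidding the triangle. Our last result treats all finite
families of forbidden $2$-connected subgraphs. Dichotomies of this kind for
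NP-complete coloring problems were given by Esperet, Montassier, Ochem and
Pinlou~\cite{EMOP}.

\begin{theo}\label{dich}
Let $k\ge3$, let $\mathcal F$ be a finite family of $2$-connected graphs, and let
$\C$ be the class of planar graphs with no subgraph in $\mathcal F$. Either every
graph in $\C$ is $k$-choosable, or deciding $k$-choosability in $\C$ is
$\Pi_2^p$-complete, even for graphs of bounded maximum degree.
\end{theo}

For example, by the construction in~\cite{Vo3}, $3$-choosability is
$\Pi_2^p$-complete for planar graphs without $4$-cycles and $5$-cycles.
Coloring this class from {\em given} lists was studied in~\cite{DDJP}.

Section~2 contains the constructions for Theorems~\ref{ex3} and~\ref{ex4}.
Section~3 treats lists of sizes $2$ and $3$ in planar graphs of large girth.
Theorems~\ref{main} and~\ref{eth} are proved in Section~4, and
Theorem~\ref{dich} in Section~5.

\section{Three planar graphs}

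We often use the following standard fact; see \cite[Lemma 4.1]{G}.

\begin{lemma}\label{odd}
An odd cycle with lists of size at least $2$ is colorable unless all its lists
are the same set of size $2$.
\end{lemma}

Our graphs have a special form, which will be needed in Section~4. The caps
defined below are modeled on the innermost cycles of Gutner's graphs $W_1$
and $W_2$.

\begin{defi}
A {\em $3$-cap} on a graph $G$ is a new odd cycle, each vertex of which is joined
to exactly one vertex of $G$, such that two of these neighbors are adjacent.
A {\em $4$-cap} on distinct vertices $a,b,c$ of $G$ is a new triangle whose
vertices are joined to $\{a,b\}$, $\{b,c\}$ and $\{c,a\}$, respectively.
For $k\in\{3,4\}$, a graph is {\em $k$-layered} if it can be built from the empty
graph by steps, each adding a vertex of degree at most $k-1$ or a $k$-cap.
\end{defi}

Recall that gluing two planar graphs along a vertex or an edge gives a planar
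graph.

\begin{lemma}\label{g1}
There is a $3$-layered planar graph $G_1$ of maximum degree $4$ that is not
$[3,4]$-choosable.
\end{lemma}

\pf{Proof}
Take an edge $xy$ and three common neighbors $r_1,r_2,r_3$ of its ends, all five
vertices with the list $\{1,2,3\}$. The vertices $r_i$ must all receive the same
color. Add the following vertices, in this order:
\begin{itemize}
\item adjacent vertices $a,b$, both joined to $r_1$, with lists $\{1,2,3\}$;
\item vertices $v,v'$, both joined to $a$ and $b$, with lists $\{2,3,4\}$ and
$\{1,2,3\}$, respectively;
\item a vertex $t$ joined to $v$ and $v'$, with list $\{1,2,4\}$;
\item a triangular $3$-cap, with two vertices joined to $t$ and given the list
$\{1,2,3\}$, and one joined to $v$ and given the list $\{1,3,4\}$.
\end{itemize}
If $r_1$ has color $1$, then $v,v',t$ have colors $4,1,2$, and only the colors
$1,3$ remain for the triangle. So $r_1$ cannot have color $1$. Attach the same
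structure to $r_2$ and $r_3$, with the colors $1,2,3$ permuted so as to exclude
color $i$ at $r_i$. The resulting graph has no coloring and has maximum degree
$4$. It is planar, since it is obtained from triangles and subdivisions of $K_4$
by gluing along vertices and edges. \done

\pf{Proof of Theorem~\ref{ex3}}
A {\em gadget} is a graph with nonadjacent terminals $u,v$ that remains planar
when $uv$ is added. Its {\em load} is $(d(u),d(v))$. To {\em place} it on $(x,y)$ is
to add a copy with $u=x$ and $v=y$. A gadget {\em forbids} some ordered pairs of
colors if its other vertices can be given $3$-subsets of $\{1,\ldots,5\}$ as lists
so that none of these pairs, used on $(u,v)$, extends to a coloring. We define
four gadgets. Greek letters denote colors in $\{1,\ldots,5\}$.

{\em Gadget $A$ has load $(3,3)$ and forbids any given pair $(\alpha,\beta)$ with
$\alpha\ne\beta$.} Take the paths $uxv$, $uyv$ and $xww'y$. Inside each of the
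$5$-faces $uxww'y$ and $vxww'y$, add as a $3$-cap a $5$-cycle matched to the face
in cyclic order. Let $\gamma,\delta,\varepsilon$ be the three other colors, and give
$x,y,w,w'$ the list $\{\alpha,\beta,\gamma\}$. If $(u,v)$ is colored
$(\alpha,\beta)$, then these four vertices have just two colorings
$\varphi_1,\varphi_2$: both give $\gamma$ to $x$ and $y$, and they give
$\alpha,\beta$ to $w,w'$ in the two possible orders. In the $i$th cap, give the
neighbor of a vertex $z$ the list $\{\varphi_i(z),\delta,\varepsilon\}$. Then
$\varphi_i$ does not extend to that cap.

{\em Gadget $B$ has load $(2,2)$ and forbids both $(\alpha,\beta)$ and
$(\beta,\alpha)$, for any given $\alpha\ne\beta$.} Take two common neighbors $x,y$
of $u,v$, and place $A$ on $(x,y)$. For distinct
$\gamma,\delta\notin\{\alpha,\beta\}$, give $x,y$ the lists
$\{\alpha,\beta,\gamma\}$, $\{\alpha,\beta,\delta\}$, and let $A$ forbid
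$(\gamma,\delta)$.

{\em Gadget $C$ has load $(3,3)$ and forbids both $(\alpha,\alpha)$ and
$(\beta,\beta)$, for any given $\alpha\ne\beta$.} Take a path $uxyv$, and place $B$
on $(u,y)$ and on $(x,v)$. Give $x,y$ a common list $\{\alpha,\beta,\gamma\}$, and
let both copies of $B$ forbid $(\alpha,\beta)$ and $(\beta,\alpha)$. If $u,v$ both
have color $\alpha$, then $x$ or $y$ has color $\beta$, and one copy of $B$ cannot
be colored. The case of color $\beta$ is symmetric.

{\em Gadget $D$ has load $(2,1)$ and forbids any given pair $(\alpha,\beta)$.} Take
a neighbor $z$ of $v$ and two common neighbors $x,y$ of $u,z$, and place $C$ on
$(x,y)$. For distinct $\gamma,\delta\notin\{\alpha,\beta\}$, give $z$ the list
$\{\beta,\gamma,\delta\}$ and give $x,y$ the list $\{\alpha,\gamma,\delta\}$. If
$(u,v)$ is colored $(\alpha,\beta)$, then $x$ and $y$ receive the same color from
$\{\gamma,\delta\}$. Let $C$ forbid both possibilities.

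In each case, ignoring the caps, replacing the placed gadgets by edges and adding
$uv$ gives a subdivision of $K_4$. Hence these are indeed gadgets. All their
degrees are at most $5$. They are triangle-free, because gadgets were placed only
on nonadjacent pairs. Moreover, the terminals of $D$ have no common neighbor.

Now take a cycle $r_1\cdots r_5$ and add a pendant neighbor $s_i$ to each $r_i$.
Give these ten vertices the list $\{1,2,3\}$. On each pair $(s_i,r_i)$ place two
copies of $D$, forbidding $(1,3)$ and $(2,3)$. No $r_i$ can have color $3$, so there
is no coloring. The resulting graph $G_2$ is planar and triangle-free, and $r_i$
and $s_i$ have degree $5$. It is $3$-layered: add the vertices named in the
description of each gadget first, and then its caps or placed gadgets. \done

\pf{Proof of Theorem~\ref{ex4}}
We first describe a {\em filling} of a triangular face $(a,b,c)$. It excludes both
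colorings in which $b$ has color $1$ and $\{a,c\}$ has colors $\{3,4\}$. Consider
such a coloring, and write $s$ and $\bar s$ for the colors of $a$ and $c$. Add the
vertices below in the order shown.
\[
\begin{array}{c|l|c|c|c}
\text{vertex}&\text{earlier neighbors}&\text{list}&\text{color}&\text{final degree}\\ \hline
z_1&a,\ b,\ c&1234&2&7\\
z_2&b,\ c,\ z_1&1234&s&5\\
z_3&c,\ z_1,\ z_2&1234&1&6\\
z_4&z_1,\ z_2,\ z_3&1234&\bar s&6\\
z_5&z_1,\ z_3,\ z_4&1234&s&7\\
z_6&z_3,\ z_4,\ z_5&1234&2&7\\
z_7&z_4,\ z_5,\ z_6&1234&1&7\\ \hline
x'&z_5,\ z_6&2345&\bar s\text{ or }5&4\\
x''&z_5,\ z_7,\ x'&1345&\bar s\text{ or }5&4\\
x&z_6,\ z_7,\ x',\ x''&1235&3&7\\ \hline
z_8&z_6,\ z_7,\ x&1234&4&7\\
z_9&z_7,\ x,\ z_8&1234&2&6\\
z_{10}&x,\ z_8,\ z_9&1234&1&5\\ \hline
y'&z_8,\ z_9&2345&3\text{ or }5&4\\
y''&z_9,\ z_{10},\ y'&1235&3\text{ or }5&4\\
y&z_8,\ z_{10},\ y',\ y''&1345&\text{none}&4
\end{array}
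\]
The colors of the $z_i$ are forced. The adjacent vertices $x',x''$ use both
$\bar s$ and $5$, so $x$ can only have color $3$. Likewise $y',y''$ use both $3$
and $5$, and no color is left for $y$. The triangles $xx'x''$ and $yy'y''$ are
$4$-caps. Each $z_i$ and each cap is inserted into a triangular face of the graph
built so far, so planarity is preserved. The degrees of $a,b,c$ increase by
$1,2,3$, respectively.

Next take a rooted tree in which the root has three children, each vertex of
depth $1$ has two children, and each vertex of depth $2$ has one child, a leaf.
Replace every node by an edge, and join both ends of it to both ends of its
parent edge. This graph consists of copies of $K_4$ glued along edges, so it is
planar. Give all its vertices the list $\{1,2,3,4\}$. In any coloring, an edge and
its parent receive complementary sets of colors. Thus the six edges of depth $2$
all receive the same set.

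Associate with these six edges the six $2$-subsets of $\{1,2,3,4\}$. Let $uv$ be the
edge associated with $\{\alpha,\beta\}$, and let $ww'$ be its child. The triangles
$uww'$ and $vww'$ can be taken to be faces. Fill them with $(a,b,c)=(w,u,w')$ and
$(a,b,c)=(w',v,w)$. Permute the colors so that each filling excludes the
colorings in which $b$ has color $\alpha$ and $\{a,c\}$ has the colors
$\{1,2,3,4\}\setminus\{\alpha,\beta\}$. If $uv$ receives $\{\alpha,\beta\}$, then $u$ or
$v$ has color $\alpha$, and one of the fillings cannot be colored. Hence the
resulting planar graph $G_3$ is not $[4,5]$-choosable.

The ends of the edges of depth $0,1,2,3$ have degrees $1+6$, $3+4$, $3+2+2$ and
$3+1+3$, respectively. So $G_3$ has maximum degree $7$. It is $4$-layered, as one
sees by adding the edges from the root down and then the fillings. \done

\section{The choosability of planar graphs of large girth}

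Our starting point is the following problem, which is
$\Pi_2^p$-complete~\cite[Section 3]{G} by the method of Lichtenstein~\cite{Li}.

\medskip\noindent
{\bf PLANAR $\forall\exists$-SATISFIABILITY}\\
INSTANCE: An expression $E=\forall U_1\cdots\forall U_q\,\exists V_1\cdots\exists V_r\,\Phi$,
where $\Phi$ is a CNF formula with at most three variables per clause whose
variable--clause incidence graph is planar.\\
QUESTION: Is $E$ true?

\begin{lemma}\label{base}
Fix an odd integer $g\ge3$. From an instance $E$ one can construct in polynomial
time a planar graph $G$ of girth greater than $g$ and a function
$f:V(G)\to\{2,3\}$, with $d(v)\le f(v)+1$ for all $v$, such that the following hold.
If $E$ is true, then $G$ is $f$-choosable. If $E$ is false, then $G$ is not colorable
from some lists $L(v)\subseteq\{1,2,3,4\}$ with $|L(v)|=f(v)$.
\end{lemma}

The general plan of the reduction is that of \cite{ERT} and \cite{G}. Demange and
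de Werra~\cite{DW} reached the same degree condition, with three colors, in
subgraphs of grids. We use different gadgets because Theorem~\ref{dich} requires
large girth.

\pf{Proof}
First we normalize $\Phi$, by the device used in \cite[Lemma 3.1]{G}. Discard
tautological clauses and unused variables. Let a variable $X$ occur in clauses
$C_1,\ldots,C_d$, listed in their cyclic order around $X$. Replace $X$ in $C_i$ by a
new existential variable $Y_i$, and add the implications
$X\to Y_1\to\cdots\to Y_d\to X$ as clauses. This preserves planarity and the truth
of $E$. Do it for every original variable. Each universal variable now occurs
exactly once with each sign. After negating some existential variables, each of
them occurs once negatively and once or twice positively.

A {\em constraint} on $j\le3$ distinct vertices $x_1,\ldots,x_j$ is a new cycle of
length $3g$ with $j$ marked vertices at mutual distance $g$, the $i$th of them
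joined to $x_i$. We put $f=3$ on the marked vertices and $f=2$ on the rest of the
cycle. It has two properties.
\begin{enumerate}
\item[(i)] Whatever the lists on the cycle, at most one tuple of colors for
$(x_1,\ldots,x_j)$ fails to extend to it. Indeed, by Lemma~\ref{odd}, such a tuple
must reduce every marked list to the list of an unmarked vertex, and this
determines the tuple.
\item[(ii)] Any tuple $(\alpha_1,\ldots,\alpha_j)$ that uses at most two colors of
$\{1,2,3,4\}$ can be excluded with lists from this palette. Take two colors
$\gamma,\delta$ not in the tuple, and use the lists $\{\gamma,\delta\}$ and
$\{\gamma,\delta,\alpha_i\}$.
\end{enumerate}

The graph $G$ has the following parts. In them, each occurrence of a variable has
its own {\em port}.
\begin{itemize}
\item For a universal variable, take vertices $u,\bar u$ with $f=2$, and put two
constraints on this pair. The two vertices are the ports of the positive and the
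negative occurrence.
\item For an existential variable, take vertices $x,y$ with $f=2$ and $z,w$ with
$f=3$, and put a constraint on each of the pairs $xy,xz,yz,yw,zw$. The port of the
negative occurrence is $x$. The positive occurrences use $z$ and, if necessary, $w$.
\item For a clause, put a constraint on the ports of its literals.
\end{itemize}
The ports of a variable, at most three in number, lie on one face of its part, and
a reflection gives either cyclic order. So $G$ is planar. Every cycle of $G$ properly
contains a path of length $g$ in some constraint, and $d(v)\le f(v)+1$ holds by
inspection.

Suppose that $E$ is true, and let lists of sizes $f$ be given. By (i), we can
designate one tuple for each constraint so that all other tuples extend. It
suffices to color the vertices outside the constraints so as to avoid these tuples.
Call a port {\em good} if its color differs from its entry in the tuple of its
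clause.

For a universal variable there are four ways to color $(u,\bar u)$. The two
constraints exclude at most two, and at most one leaves neither port good. Choose
a remaining coloring, and set the variable so that the literal of a good port is
true. Since $E$ is true, these values extend to an assignment satisfying $\Phi$.

Consider an existential variable. If it is false, color $x$ so that it is good, and
then color $y,z,w$ in this order. They lose at most $1,2,2$ colors, respectively, so
this is possible. If the variable is true, shrink the lists of $z$ and $w$ to size
$2$ so that these ports are good whichever colors they get. There are four ways to
color $(y,z)$, and the constraint on $yz$ excludes at most one. The vertex $x$ loses
both its colors only if $y$ and $z$ both agree with the tuples of the constraints on
$xy$ and $xz$. This happens for at most one coloring of $(y,z)$, and the same is
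true for $w$. So some coloring of $(y,z)$ extends to $x$ and $w$. Now every clause
has a good port, and $G$ is colorable.

Suppose that $E$ is false, and fix values of the universal variables that do not
extend to a satisfying assignment. Give each vertex $v$ outside the constraints
the list $\{1,\ldots,f(v)\}$, and use (ii) as follows. Each clause excludes
$(1,\ldots,1)$. For a universal variable, exclude both colorings in which the port
of the false literal has color $2$. For an existential variable, exclude
\[
(x,y)=(2,2),\quad (x,z)=(2,2),\quad (y,z)=(1,3),\quad (y,w)=(1,2),\quad (z,w)=(1,3).
\]
Thus, if $x$ has color $2$, then $y,z,w$ all have color $1$. Given a coloring of $G$,
declare an existential variable true exactly when its vertex $x$ has color $1$. The
port of every false literal then has color $1$. Some clause has only false literals,
and its constraint is violated. This is a contradiction. \done

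\section{The choosability of planar graphs of small degree}

A {\em $[k,p]$-forcer} is a $[k,p]$-choosable graph $F$ with a root $x$ such that, for
some lists of size $k$ from the palette $\{1,\ldots,p\}$, all colorings give $x$ the
same color. For $p=\infty$ these are the $k$-choice-critical graphs of~\cite{G}.
Renaming the colors, we can force any color we like. The following use of forcers
is also from~\cite{G}.

\begin{lemma}\label{attach}
Let $k\in\{3,4\}$ and $p\ge4$, let $F$ be a $[k,p]$-forcer, and let $E,G,f$ be as in
Lemma~\ref{base}. Form $G'$ by joining each $v\in V(G)$ to the roots of $k-f(v)$ new
copies of $F$. Then $G'$ is $[k,p]$-choosable if and only if $E$ is true. The vertices
of $G$ have degree at most $k+1$ in $G'$.
\end{lemma}

\pf{Proof}
If $E$ is true, color the copies of $F$ first. Each $v\in V(G)$ keeps at least $f(v)$
colors, so the coloring extends. If $E$ is false, take the uncolorable lists on $G$.
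Enlarge each to size $k$ within the palette, and let the attached copies of $F$ force
the added colors on their roots. Then $G'$ has no coloring. The bound on the degrees
follows from $d_G(v)\le f(v)+1$. \done

It is usually laborious to verify that a forcer is choosable. For layered graphs
no verification is needed.

\begin{lemma}\label{extract}
If a $k$-layered graph $G$ is not $[k,p]$-choosable, then it contains a $[k,p]$-forcer
$F$ whose root $x$ satisfies $d_F(x)<d_G(x)$.
\end{lemma}

\pf{Proof}
Consider the first step in the construction of $G$ that destroys
$[k,p]$-choosability, and let $F$ be the graph just before it. A vertex of degree at
most $k-1$ cannot have this effect, so the step adds a cap $K$. Fix uncolorable lists
$L$ for the enlarged graph, and let $\varphi$ be any $L$-coloring of $F$. By
Lemma~\ref{odd}, there is a $2$-set $S$ such that, for every $y\in K$, the list $L(y)$
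is the disjoint union of $S$ and the colors of the $k-2$ neighbors of $y$ in $F$. In
particular, these neighbors have distinct colors.

If $k=3$, choose $y,y'\in K$ whose neighbors $x,x'$ in $F$ are adjacent. Then
$\varphi(x)$ is the only element of $L(y)\setminus L(y')$. If $k=4$ and $K$ is a cap on
$a,b,c$, then $\varphi(a),\varphi(b),\varphi(c)$ are distinct. Let $y$ be joined to $a,b$
and $y'$ to $b,c$, and put $x=a$. Again $\varphi(x)$ is the only element of
$L(y)\setminus L(y')$. In both cases $\varphi(x)$ does not depend on $\varphi$, and $x$ has
a neighbor outside $F$. \done

\pf{Proof of Theorem~\ref{main}}
In cases (a), (b), (c), apply Lemma~\ref{extract} to $G_1,G_2,G_3$, respectively.
We obtain a fixed forcer in $\C$ whose root has room for one more edge. Apply
Lemma~\ref{attach} with $g=3$. The edges joining the forcers to $G$ are bridges, so
$G'$ is planar, and it is triangle-free in case (b). The degree bound of the class is
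at least $k+1$ in all three cases. Hence $G'\in\C$. \done

\pf{Proof of Theorem~\ref{eth}}
ETH implies that $3$-SAT with $m$ clauses cannot be solved in time
$2^{o(m)}$~\cite{IPZ}. Let $\psi$ have $m$ clauses of three literals each. As in the lower
bounds of \cite{LM,MM}, we refer to literals by binary names, of length
$b=O(\log m)$. The formula $\psi$ is unsatisfiable if and only if, for every assignment,
there is a string $z=z_1z_2z_3$ of $3b$ bits that names the three literals of some
clause and in which no block $z_i$ names a true literal.

We test this condition on a grid with $3b+1$ rows and $O(m)$ columns. Each of the
first $3b$ rows carries one bit of $z$ from left to right. Each column carries a signal
downwards, and a cell either copies this signal or takes its conjunction with the bit
of its row or with the negation of that bit. There is first one column for each clause.
Its signal starts as true and tests whether $z$ names that clause. There are then six
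consecutive columns for each variable of $\psi$, one for each of its literals $\lambda$
and each $i\le3$. The signal starts as the value of $\lambda$ and tests whether $z_i$ names
$\lambda$. The last row computes, from left to right, the disjunction of the outputs of the
clause columns, and then its conjunction with the negations of the other outputs. We
require the result to be true.

Quantify the variables of $\psi$ universally, and the bits and signals existentially.
Each cell is described by $O(1)$ clauses with at most three variables, which can be
drawn with $O(1)$ crossings. Replace each crossing by Lichtenstein's crossover
formula~\cite{Li}, which has constant size and introduces only existential variables.
We obtain a planar instance $E$ that is true if and only if $\psi$ is unsatisfiable. Each
of its variables occurs $O(1)$ times.

The reduction for Theorem~\ref{main} now replaces each variable and each clause by
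$O(1)$ vertices. So the vertices of $G'$ can be assigned to cells, $O(1)$ to each, in such
a way that every edge joins cells at bounded distance. Consequently $n=O(m\log m)$, and
sweeping the grid column by column gives $w=O(\log m)$. Either of the stated running
times would decide $\psi$ in time $2^{o(m)}$. \done

\section{The choosability of planar graphs with forbidden subgraphs}

Let $\mathcal F$ and $\C$ be as in Theorem~\ref{dich}. Since planar graphs are
$5$-choosable, we assume that $k\in\{3,4\}$. Fix an odd $N\ge3$ such that all members of
$\mathcal F$ have at most $N$ vertices, and call a cycle {\em short} if its length is at
most $N$. Any two edges of a member of $\mathcal F$ lie on a common short cycle. Therefore
a planar graph belongs to $\C$ if it has edge-disjoint subgraphs in $\C$ such that every
short cycle lies in one of them. Call a color $\alpha\in L(x)$ {\em useless} at $x$ if no
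$L$-coloring gives $x$ the color $\alpha$.

\begin{lemma}\label{useless}
If some graph in $\C$ is not $k$-choosable, then some $k$-choosable graph in $\C$ has a
useless color for some lists of size $k$.
\end{lemma}

\pf{Proof}
Assume that no $k$-choosable graph in $\C$ ever has a useless color. Let $H\in\C$ be
edge-minimal among the graphs that are not $k$-choosable, let $L$ be uncolorable lists
for it, and let $st$ be an edge. The graph $H-st$ is $k$-choosable, and each of its
$L$-colorings gives $s$ and $t$ the same color. Since no color is useless, $L(s)=L(t)$.

A {\em link} is a chain of $N$ copies of $H-st$, in which $t$ in each copy is identified
with $s$ in the next. The first $s$ is its {\em start} and the last $t$ is its {\em end}.
A link belongs to $\C$. Its start and end are at distance more than $N$, and it stays
planar when they are joined by an edge. By our assumption, for any lists of size $k$,
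every color of the start extends to the link. Also, for any $k$-set $A$, there are lists
that equal $A$ at the start and the end and force these two vertices to have the same
color.

To {\em join $v$ to $y$ through a link} is to add a link starting at $v$ and an edge from
its end to $y$. Replacing an edge $vy$ in this way preserves planarity, and an uncolorable
graph stays uncolorable if the link is given suitable lists.

We shall construct a graph $G\in\C$ that is not $k$-choosable, by steps of three kinds:
attaching a link at its start, adding a vertex of degree at most $k-1$, and adding an odd
cycle whose vertices have $k-2$ earlier neighbors each. For any such $G$, the first step
that destroys $k$-choosability adds a cycle $K$ to a $k$-choosable graph $F$. Fix
uncolorable lists $L$ for the enlarged graph. We claim:
\begin{quote}
$(*)$ In every $L$-coloring of $F$, all vertices of $K$ see the same set of $k-2$ colors on
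their neighbors in $F$.
\end{quote}
By Lemma~\ref{odd}, every such coloring leaves the same two colors available at all
vertices of $K$. So it is enough to show that the lists on $K$ are equal. If
$\alpha\in L(y)\setminus L(y')$ for some $y,y'\in K$, then $\alpha$ is never available at $y$.
It is thus useless in the $k$-choosable graph induced by $F$ and $y$, contrary to our
assumption. This proves $(*)$. It remains to choose $G$ so that $(*)$ is impossible.

{\em Case 1: $k=3$.} Start from $G_1$. Each of its three caps is attached to the ends of an
edge $tv$. Keep these three edges, and replace every other edge between vertices outside
the caps by a link from its earlier end and an edge to its later end. Replace each cap by
a cycle of length $2N+1$. Join one vertex of the cycle to $v$, and join a vertex at distance
$N$ from it to $t$. Join $t$ to all the other vertices of the cycle through links. The
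neighbor of $v$ on the cycle takes the list of the old neighbor of $v$, and the other
vertices take the list of the old neighbors of $t$. The argument of Lemma~\ref{g1} shows
that there is no coloring. The graph is planar and all its short cycles lie in links, so it
belongs to $\C$. But $(*)$ fails, since $t$ and $v$ are adjacent.

For $k=4$, call a link {\em twistable} if, for some lists of size $4$ and some colors
$\beta\ne\gamma$, color $\beta$ at the start forces color $\gamma$ at the end. By renaming, this
is then possible for any two distinct colors, and the list of the start plays no role.

{\em Case 2: $k=4$ and links are not twistable.} Start from $G_3$. Keep the triangles of the
caps, and replace every other edge by a link from its earlier end and an edge to its later
end. The resulting planar graph is not $4$-choosable. Its only short cycles outside the
links are the disjoint triangles of the caps. Since triangle-free planar graphs are
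$3$-degenerate, $H$ contains a triangle. So the triangle belongs to $\C$, and so does our
graph.

Let $K$ be the triangle in $(*)$, originally a cap on $a,b,c$, and let $\varphi$ be an
$L$-coloring of $F$. Each of the six links leading to $K$ meets the rest of $F$ only in its
start. Recoloring one of them, with the color of its start fixed, cannot change the color
of its end, since that would violate $(*)$. As links are not twistable, each end has the
color of its start. By $(*)$, the sets $\{\varphi(a),\varphi(b)\}$,
$\{\varphi(b),\varphi(c)\}$ and $\{\varphi(c),\varphi(a)\}$ are then equal and have size $2$,
which is impossible.

{\em Case 3: $k=4$ and links are twistable.} Take a vertex $r$ with list $\{1,2,3,4\}$. For
each color $\alpha$ in this list, attach the following structure. Take $N$ links starting at
$r$, with ends $a_1,\ldots,a_N$. Take a cycle of length $N^2$ with vertices $y_1,\ldots,y_N$
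equally spaced along it, and join $y_i$ to $a_i$ and $a_{i+1}$, with indices modulo $N$. Join
$a_i$ through two links to each vertex strictly between $y_{i-1}$ and $y_i$.

This structure is planar: draw each $a_i$ outside the cycle next to its arc, and $r$ in the
outer face. A cycle avoiding the links either contains an arc of length $N$ or is
$a_1y_1a_2y_2\cdots a_Ny_N$. So all short cycles lie in links, and the graph belongs to $\C$.

Choose lists on the links so that color $\alpha$ at $r$ forces distinct new colors on all their
ends. Give each vertex of the cycle the two colors forced on its neighbors, together with two
further colors common to the whole cycle. Then $r$ cannot have color $\alpha$, so the graph is
not $4$-choosable. But by $(*)$ the colors of $a_1,\ldots,a_N$ in one of the four structures
would form a proper $2$-coloring of a cycle of odd length $N$. This is the final
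contradiction. \done

\pf{Proof of Theorem~\ref{dich}}
Suppose that some graph in $\C$ is not $k$-choosable. Lemma~\ref{useless} gives a $k$-choosable
graph $J\in\C$ and a vertex $x$ at which a color can be useless. Let $j$ be the largest number
of useless colors at $x$, over all lists of size $k$. Then $1\le j\le k-1$. If $j=k-1$, then $J$
is a $[k,\infty]$-forcer.

Otherwise $j$ divides $k-2$, because $k\le4$. Take a cycle $x_0x_1\cdots x_{m-1}$ of even length
$m>N$, and attach $(k-2)/j$ copies of $J$ to each $x_i$ by identifying $x$ with $x_i$. This graph
belongs to $\C$. For any lists, at least two colors of each $x_i$ extend to the attached copies.
Since even cycles are $2$-choosable, the graph is $k$-choosable. By renaming colors we can
arrange that the surviving colors are $\{1,4\}$ at $x_0$, $\{2,3\}$ at $x_2$, $\{1,3\}$ at $x_3$, and
$\{1,2\}$ elsewhere. Color $1$ at $x_0$ then forces the colors $2,3,1,2,1,\ldots$ on
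$x_1,x_2,x_3,\ldots$, and hence color $1$ on $x_{m-1}$. So $x_0$ must have color $4$, and again we
have a $[k,\infty]$-forcer in $\C$.

Apply Lemma~\ref{attach} to this forcer, with $g=N$. The graph $G'$ is planar, has bounded maximum
degree, and all its short cycles lie in copies of the forcer. Thus $G'\in\C$, and $G'$ is
$k$-choosable if and only if $E$ is true. \done

\end{document}
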